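\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,cite}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Sq}{\mathrm{Sq}}
\newcommand{\UJ}{\mathrm{UJ}}
\newcommand{\eps}{\varepsilon}
\newcommand{\wt}{\widetilde}

\title{Ergodic components of the Wang--Swendsen--Koteck\'y algorithm on the
torus: an exact count for quadrangulations, and non-ergodicity with five
colours}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine, for every $q$, the number of ergodic components of the
Wang--Swendsen--Koteck\'y (WSK) algorithm for the zero-temperature $q$-state
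Potts antiferromagnet on every quadrangulation $Q$ of the torus, and on the
Eulerian triangulation $T(Q)$ obtained by inserting a vertex in each face.
With no hypothesis on the girth, WSK is ergodic on $Q$ for $q\ge4$ and on
$T(Q)$ for $q\ge5$. If $Q$ is not bipartite, the components for $q=3$ on $Q$
are in bijection with those for $q=4$ on $T(Q)$, and they are counted by a
weighted sum over primitive lattice points of a polygon. In particular, for
edge-width at least $24$ these two chains are ergodic if and only if $Q$ is
bipartite. We also show that WSK can fail to be ergodic for $q=5$ on the torus,
even on a 4-colourable triangulation. This answers a question of Salas and
Sokal and disproves two conjectures of Cranston and Mahmoud.
\end{abstract}

\section{Introduction}

At zero temperature, the $q$-state Potts antiferromagnet on a graph $G$ is the
uniform measure on the proper $q$-colourings of $G$. It is commonly simulated
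with the Wang--Swendsen--Koteck\'y (WSK) cluster algorithm \cite{WSK}, whose
elementary steps are the Kempe moves of graph theory. The ergodic components of
the algorithm are thus the Kempe classes of $q$-colourings, and a simulation
never leaves the class in which it starts. We write $\kappa(G,q)$ for the number
of these classes. Periodic boundary conditions make graphs on the torus the case
of greatest practical interest.

Every planar graph has $\kappa(G,5)=1$ \cite{Meyniel}, and indeed
$\kappa(G,q)=1$ as soon as $q$ exceeds its chromatic number \cite{Mohar}. On the
torus, WSK is always ergodic for $q\ge6$ \cite{Bonamy,CM,SS}. For $q=5$,
Cranston and Mahmoud \cite{CM} proved ergodicity on 6-regular toroidal graphs of
edge-width at least 7. They conjectured it for all 4-chromatic toroidal graphs,
and more generally for all toroidal graphs \cite[Section~4]{CM}. With fewer
colours there are known obstructions. Ergodicity fails for $q=4$ on
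$3m\times3n$ triangular lattices with $m,n\ge2$ \cite{MS}, and for $q=3$ on
$3m\times3n$ square lattices with $m,n$ coprime \cite{LS}. Winding-number
invariants for the edge-colouring model on the hexagonal lattice are studied in
\cite{CA}.

The work closest to ours is that of Salas and Sokal \cite{SS}. Let $Q$ be a
quadrangulation of the torus, and form $T(Q)$ by placing a new vertex in each
face and joining it to the four corners. The union-jack and bisected-hexagonal
lattices are of this form. The main results of \cite{SS} are that WSK is ergodic
\begin{itemize}
\item on $Q$ for $q\ge4$ and on $T(Q)$ for $q\ge5$, if $Q$ has girth at least 4;
\item on $T(Q)$ for $q\ge3$, if $Q$ is bipartite.
\end{itemize}
They left open whether the girth hypothesis is needed, and whether WSK is
ergodic for $q=5$ on all toroidal graphs \cite[Question~3.6]{SS}, or on all
toroidal triangulations. For non-bipartite $Q$, they treated the cases $q=3$ on
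$Q$ and $q=4$ on $T(Q)$ only through the coprime $3m\times3n$ examples.

In this paper we compute $\kappa(Q,q)$ and $\kappa(T(Q),q)$ for all $Q$ and all
$q$. The girth hypothesis is easily removed (Corollary~\ref{cor.large}). The
main step is a complete Kempe invariant for the two remaining cases
(Theorem~\ref{thm.main}). Roughly speaking, Kempe moves can change how many
times a colouring winds around the torus, but on a non-bipartite quadrangulation
they cannot change the direction in which it winds. Non-ergodicity is therefore
the rule. It occurs on every $L\times L$ square or union-jack lattice with $L$
odd, where there are at least of order $L^2$ classes
(Corollary~\ref{cor.square}). It also occurs for every non-bipartite $Q$ of
edge-width at least 24 (Corollary~\ref{cor.width}), which gives a converse to
the second result of \cite{SS} above.

We also settle the five-colour question in the negative
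(Theorem~\ref{thm.five}). There is a counterexample with 8 vertices, which is
the least possible number, and there are 4-chromatic triangulations of every
order $n\ge10$ that are counterexamples. So both conjectures of \cite{CM}
mentioned above are false, and the general bound $q\ge6$ is best possible. None
of the proofs uses a computer.

Section~\ref{sec.prelim} fixes notation and states the known results that we
need. Section~\ref{sec.torus} deals with general toroidal graphs.
Section~\ref{sec.main} contains the classification theorem and its proof.
Section~\ref{sec.appl} applies it to the square and union-jack lattices and to
lattices of large edge-width. Section~\ref{sec.summary} collects the results.

\section{Preliminaries}\label{sec.prelim}

\subsection{Some graph-theoretic definitions}

Graphs are simple, and they are finite unless they are covering graphs.
Colourings are proper and need not use every colour. A \emph{homomorphism} sends
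adjacent vertices to adjacent vertices, so a $q$-colouring is a homomorphism to
$K_q$. In the product $G\times G'$, the vertices $(x,x')$ and $(y,y')$ are
adjacent when $xy$ and $x'y'$ are both edges. A graph is \emph{$d$-degenerate}
if each nonempty subgraph has a vertex of degree at most $d$. The
\emph{edge-width} of an embedded graph is the length of its shortest
non-contractible cycle.

A \emph{quadrangulation} of the torus is an embedded graph in which every face
is a disc bounded by a closed walk $xyzt$ of length 4. We call $\{x,z\}$ and
$\{y,t\}$ the \emph{diagonals} of the face, and the corresponding new vertex of
$T(Q)$ its \emph{centre}. If two corners coincide, we ignore the resulting
parallel edges of $T(Q)$. In the notation of \cite{SS}, the graphs $Q$ and
$T(Q)$ make up the classes $\mathcal Q$ and $\mathcal T_2$.

\subsection{WSK and Kempe moves: Known results}

A \emph{Kempe move} exchanges two colours on one connected component of the
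subgraph induced by those colours. We write $f\sim f'$ when two $q$-colourings
are related by a sequence of such moves. Recolouring a single vertex is a Kempe
move, and any global permutation of the colours is a sequence of Kempe moves. As
in \cite{SS}, we call WSK \emph{ergodic} when $\kappa(G,q)\le1$, the value 0
meaning that $G$ has no $q$-colouring.

A $q$-colouring is \emph{frozen} if it uses all $q$ colours and every two colour
classes induce a connected subgraph. Its Kempe class then consists only of its
images under permutations of the colours.

\begin{lemma}[Las Vergnas--Meyniel \cite{LVM}]\label{lem.LVM}
If $v$ has degree less than $q$ in $G$ and $\kappa(G-v,q)=1$, then
$\kappa(G,q)=1$. In particular, $\kappa(G,q)=1$ if $G$ is $(q-1)$-degenerate.
\end{lemma}

\begin{theorem}[Bonamy \emph{et al.} \cite{Bonamy}]\label{thm.regular}
If $G$ is a connected 4-regular graph other than $K_5$, then $\kappa(G,4)=1$.
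\end{theorem}

\noindent
Here the existence of a 4-colouring is Brooks' theorem.

\begin{theorem}[\cite{BH,FS,Mohar}]\label{thm.bip}
If $G$ is bipartite, then $\kappa(G,q)=1$ for all $q\ge2$.
\end{theorem}

We also need the following standard fact, which underlies for example the
template method of \cite{CM}.

\begin{lemma}\label{lem.pull}
Let $g\colon G\to X$ be a homomorphism, and let $c\sim c'$ be $q$-colourings of
$X$. Then $c\circ g\sim c'\circ g$. In particular, equivalent colourings have
equivalent restrictions to any subgraph.
\end{lemma}

\begin{proof}
The preimage of a two-coloured component of $c$ is a union of two-coloured
components of $c\circ g$. A move on $X$ is reproduced by making one move on each
of them.
\end{proof}

\section{Graphs on the torus}\label{sec.torus}

Suppose that a nonempty graph with $n$ vertices and $m$ edges is embedded in the
torus, not necessarily cellularly, and that $f_0$ of its faces are discs. All
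other faces have non-positive Euler characteristic, so
\begin{equation}\label{eq.euler}
 n-m+f_0\;\ge\;0 .
\end{equation}

\subsection{Graphs without contractible triangles}

The argument of \cite[Theorem~3.4]{SS} for triangle-free graphs can be adapted
to allow non-contractible triangles.

\begin{proposition}\label{prop.notri}
Let $G$ be embedded in the torus with no contractible triangle. Then $G$ is
4-degenerate, and $\kappa(G,4)=1$ unless $G$ contains $K_5$.
\end{proposition}

\begin{proof}
Consider a subgraph of minimum degree at least 4, with $n$ vertices and $m$
edges. Each of its disc faces is bounded by a contractible closed walk without
backtracking, which must have length at least 4. Hence $4f_0\le2m$, and
\eqref{eq.euler} gives $m\le2n$. The subgraph is therefore 4-regular. This shows
that $G$ is 4-degenerate.

Now let $G$ contain no $K_5$, and use induction on its order. If some vertex has
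degree at most 3, delete it and apply Lemma~\ref{lem.LVM}. Otherwise $G$ is
4-regular, and Theorem~\ref{thm.regular} applies to each component.
\end{proof}

\begin{corollary}\label{cor.large}
Let $Q$ be any quadrangulation of the torus.
\begin{itemize}
\item[(a)] $\kappa(Q,q)=1$ for all $q\ge4$, except that $\kappa(Q,4)=0$ if $Q$
contains $K_5$.
\item[(b)] $\kappa(T(Q),q)=1$ for all $q\ge5$.
\end{itemize}
\end{corollary}

\begin{proof}
A contractible cycle of $Q$ bounds a union of quadrangles, so it has even
length. Thus Proposition~\ref{prop.notri} applies to $Q$. The centres have
degree at most 4, so $T(Q)$ is 4-degenerate as well. Now use
Lemma~\ref{lem.LVM}.
\end{proof}

\subsection{Non-ergodicity with five colours}

\begin{theorem}[Non-ergodicity of WSK for $q=5$]\label{thm.five}
\leavevmode
\begin{itemize}
\item[(a)] There is a toroidal graph $G_8$ on 8 vertices with
$\kappa(G_8,5)=2$. Every graph $G$ on at most 7 vertices has
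$\kappa(G,5)\le1$.
\item[(b)] For every $n\ge10$, there is a triangulation $G_n$ of the torus with
$n$ vertices and chromatic number 4 such that $\kappa(G_n,5)\ge2$.
\end{itemize}
\end{theorem}

\begin{proof}
(a) Take the usual embedding of $K_7$ in the torus, with vertex set $\Z_7$ and
faces $\{i,i+1,i+3\}$ and $\{i,i+2,i+3\}$. The neighbours of 0 occur in the
cyclic order $1,3,2,6,4,5$. Deleting the edges $03$ and $02$ creates a
pentagonal face with corners $0,1,3,2,6$. Put a new vertex $v$ in this face,
join it to the five corners, and then delete the edges $34$ and $25$. The result
is a toroidal graph $G_8$ whose non-edges form the hexagon $0,3,4,v,5,2$.

The vertices 1 and 6 are adjacent to all others, so a 5-colouring leaves three
colours for the hexagon. An independent set in $G_8$ has at most two vertices.
Hence the three colour classes form one of the two perfect matchings of the
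hexagon, and both matchings give colourings. Any two edges of such a matching
span a four-vertex path of the hexagon, and the complement of that path is again
a path. So both colourings are frozen, and $\kappa(G_8,5)=2$.

Suppose that a smallest graph with $\kappa(G,5)\ge2$ had at most 7 vertices. Its
minimum degree is at least 5 by Lemma~\ref{lem.LVM}, so it is complete
multipartite with parts of size at most 2. Each colour is confined to one part,
so every part can be made monochromatic by recolouring single vertices. The
colourings obtained in this way differ by permutations of the colours, a
contradiction.

(b) View the triangular lattice as $\Z^2$ with steps
$\pm(1,0),\pm(0,1),\pm(1,1)$. The surjective group homomorphism
\[
 \Z^2\to\Z_3\times\Z_2^2,\qquad
 (x,y)\mapsto\bigl(x+y \bmod 3,\;(x,y)\bmod 2\bigr)
\]
sends the six steps to the six elements having both components nonzero. The
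quotient of the lattice by the kernel is therefore $K_3\times K_4$, embedded in
a torus. Label its vertices $(i,j)$, with \emph{row} $i\in\{1,2,3\}$ and
\emph{column} $j\in\{1,2,3,4\}$. Two vertices are adjacent when they differ in
both row and column.

Contract the triangle $(1,1),(2,2),(3,3)$ to one vertex $v$, and remove parallel
edges. This gives a toroidal graph $G_{10}$. Each of the nine other vertices
$(i,j)$ was adjacent to $(k,k)$ for $k\in\{1,2,3\}\setminus\{i,j\}$, so all nine
are adjacent to $v$.

Colour these nine vertices by their columns, and give $v$ colour 5. If
$\{j,k,l\}=\{1,2,3\}$, then columns $j$ and $k$ induce the path
\[
 (l,k),\ (k,j),\ (j,k),\ (l,j),
\]
and columns $j$ and 4 induce the path
\[
 (l,4),\ (k,j),\ (j,4),\ (l,j),\ (k,4).
\]
Any column together with $v$ induces a star. So this 5-colouring is frozen, and
every colouring equivalent to it uses all five colours. On the other hand, we
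can colour the nine vertices by their rows and give $v$ colour 4. This colouring
uses only four colours, so $\kappa(G_{10},5)\ge2$.

The vertices $v,(2,1),(3,2),(1,3)$ form a $K_4$, so the chromatic number is
exactly 4. There are $3\cdot3+3\cdot4+9=30$ edges. By \eqref{eq.euler} there are
at least 20 disc faces, which forces every face to be a triangle.

For $n>10$, obtain $G_n$ by inserting a vertex of degree 3 in a face of
$G_{n-1}$. Both colourings extend to $G_n$, the second one still with four
colours. The extensions are inequivalent by Lemma~\ref{lem.pull}.
\end{proof}

\noindent
{\bf Remark.} The graph $G_8$ is the triangular prism with two universal
vertices added. The two Kempe classes of 3-colourings of the prism are well
known \cite{FJP}, as is the frozen 4-colouring of $K_3\times K_4$
\cite{Mohar,MS}. What Theorem~\ref{thm.five} adds is that these obstructions can
be raised to five colours without leaving the torus.

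\section{Quadrangulations and triangulations of the torus}\label{sec.main}

If $Q$ is bipartite, then $\kappa(Q,q)=1$ for $q\ge2$ by Theorem~\ref{thm.bip},
and $\kappa(T(Q),q)=1$ for $q\ge3$ by \cite[Theorem~5.2]{SS}. In this section we
assume that \emph{$Q$ is not bipartite}, and we write $T=T(Q)$. Then $T$ has no
3-colouring, since in such a colouring each face of $Q$ would use two colours,
and faces sharing an edge would use the same two. By Corollary~\ref{cor.large},
only $\kappa(Q,3)$ and $\kappa(T,4)$ remain to be found.

\subsection{Height functions and the main theorem}

Identify the torus with $\R^2/\Z^2$, and let $\wt Q$ be the lift of $Q$ to the
plane. A closed walk $\gamma$ in $Q$ has a length $|\gamma|$ and a homotopy
class $[\gamma]\in\Z^2$, and every class occurs. Since all faces are even,
$\wt Q$ is bipartite, and there is a vector $\eps\in\Z_2^2$ such that
\begin{equation}\label{eq.parity}
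 |\gamma|\;\equiv\;\eps\cdot[\gamma]\pmod2
\end{equation}
for all $\gamma$. As $Q$ is not bipartite, $\eps\ne0$. Define
\begin{equation}
 P\;=\;\{\xi\in\R^2\colon\ \xi\cdot[\gamma]\le|\gamma|
 \text{ for every closed walk }\gamma\}.
\end{equation}
A closed walk splits into cycles and edges traversed back and forth, so it is
enough to impose these inequalities on the finitely many oriented
non-contractible cycles. Thus $P$ is a compact, centrally symmetric polygon with
0 in its interior. Polygons of this kind appear in \cite{Schrijver}, and in
connection with 3-colourability in \cite{Bang}.

A function $h$ on the vertices of $\wt Q$ has \emph{slope} $\xi$ if
$h(x+u)=h(x)+\xi\cdot u$ for all $u\in\Z^2$. It is a \emph{height function} if
it is integer-valued and changes by $\pm1$ along every edge. The next lemma is
the usual shortest-path construction.

\begin{lemma}\label{lem.exist}
For every $\xi\in P$ there is a real function of slope $\xi$ that changes by at
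most 1 along every edge. If $\xi\in\Z^2$ and $\xi\equiv\eps\pmod2$, it can be
chosen to be a height function.
\end{lemma}

\begin{proof}
Let $d$ be the graph distance in $\wt Q$, fix a vertex $o$, and put
\[
 h(x)=\inf_{u\in\Z^2}\bigl[d(o+u,x)+\xi\cdot u\bigr].
\]
Since $\xi\in P$, we have $d(o+u,o)\ge-\xi\cdot u$, so every term is at least
$-d(o,x)$. Thus $h$ is finite. It has slope $\xi$ and changes by at most 1 along
an edge. Under the additional hypothesis, \eqref{eq.parity} shows that every
term is an integer of the same parity as $d(o,x)$. Adjacent values then differ
by exactly 1.
\end{proof}

\begin{definition}\label{def.adm}
A vector $p\in\Z^2$ is \emph{admissible} if it is primitive (its coordinates are
coprime), $p\equiv\eps\pmod2$, and $3p\in P$. For such a vector:
\begin{itemize}
\item[(a)] A closed walk $\gamma$ is \emph{tight} if
$|\gamma|=3p\cdot[\gamma]>0$. The union of the tight walks is a subgraph $R_p$
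of $Q$, and $\wt R_p$ is its preimage in $\wt Q$.
\item[(b)] $N(p)$ is the number of distinct restrictions to $\wt R_p$ of height
functions of slope $3p$, counted modulo additive constants.
\end{itemize}
\end{definition}

The graph $R_p$ is empty exactly when $3p$ is in the interior of $P$, and in
that case $N(p)=1$. Note also that $R_{-p}=R_p$ and $N(-p)=N(p)$.

If $p$ is admissible and $h$ is a height function of slope $3p$, then
$h\bmod3$ is periodic, so it defines a 3-colouring $f_h$ of $Q$. This is the
familiar height representation of 3-colourings (see e.g.\ \cite{BH}). For any
3-colouring $f$ of $Q$, let $f^+$ be the 4-colouring of $T$ that extends $f$ by
giving every centre the fourth colour.

\begin{theorem}[Kempe classes in the non-bipartite case]\label{thm.main}
Let $Q$ be a non-bipartite quadrangulation of the torus. The map $f\mapsto f^+$
induces a bijection from the Kempe classes of 3-colourings of $Q$ to the Kempe
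classes of 4-colourings of $T(Q)$, and
\begin{equation}\label{eq.main}
 \kappa(Q,3)\;=\;\kappa(T(Q),4)\;=\;
 \frac12\sum_{p\ \mathrm{admissible}}N(p).
\end{equation}
\end{theorem}

We construct a Kempe invariant in Section~\ref{sec.inv}, and show that it is
complete in Section~\ref{sec.complete}.

\subsection{Foldings and their types}\label{sec.inv}

A \emph{folding} is a homomorphism $g\colon Q\to X$ that is constant on at least
one diagonal of every face. A 3-colouring of $Q$ is a folding into $K_3$. A
4-colouring of $T$ restricts to a folding into $K_4$, because the corners of a
face avoid the colour of its centre.

We study foldings through fundamental groups. Wrochna \cite{Wrochna} used these
groups, together with tight walks, to analyse single-vertex recolouring. Unlike
the moves considered there, a Kempe move can change the homotopy class of the
map, so we must find the part of that class which survives.

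Let $g\colon Q\to X$ be a folding. Replacing $X$ by a component, we may assume
that it is connected. Let $\wt X$ be its universal covering tree, with distance
$d$, and let $\Gamma$ be the group of deck transformations, which is free. The
image of each face boundary is null-homotopic in $X$. Hence $g$ lifts to a graph
homomorphism $\tilde g\colon\wt Q\to\wt X$, and there is a group homomorphism
$\rho\colon\Z^2\to\Gamma$ with $\tilde g(x+u)=\rho(u)\tilde g(x)$.

The image of $\rho$ is an abelian subgroup of a free group, so it is trivial or
infinite cyclic. It is not trivial, because $Q$ has an odd closed walk and a
tree has none. Choosing a generator $w$ of the image, we obtain
\begin{equation}\label{eq.equiv}
 \tilde g(x+u)\;=\;w^{\,p\cdot u}\,\tilde g(x)
\end{equation}
for a primitive vector $p\in\Z^2$. The other choice of generator replaces
$(w,p)$ by $(w^{-1},-p)$.

The automorphism $w$ fixes no point of the tree. It therefore translates a
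unique bi-infinite path $A$, its \emph{axis}, by some distance $\ell>0$, and
\begin{equation}\label{eq.axis}
 d(z,w^nz)\;=\;|n|\,\ell+2\,d(z,A)\qquad(n\ne0)
\end{equation}
for every vertex $z$ \cite[Section~I.6.4]{Serre}. One period of $A$ projects to
a non-backtracking closed walk in the simple graph $X$, so $\ell\ge3$.

\begin{lemma}\label{lem.adm}
The length $\ell$ is odd and the vector $p$ is admissible. If $R_p$ is nonempty,
then $\ell=3$ and $\tilde g$ maps $\wt R_p$ into $A$.
\end{lemma}

\begin{proof}
Let $\gamma$ be a closed walk of class $u$, lifted to a walk from $x$ to $x+u$.
Its image is a walk of length $|\gamma|$ in the tree, from $\tilde g(x)$ to
$w^{p\cdot u}\tilde g(x)$. By \eqref{eq.axis},
$|\gamma|\equiv\ell\,p\cdot u\pmod2$. Thus $\ell p\equiv\eps\ne0$, so $\ell$ is
odd and $p\equiv\eps$. If $p\cdot u>0$, we also get
\[
 |\gamma|\;\ge\;\ell\,p\cdot u+2\,d(\tilde g(x),A)\;\ge\;3p\cdot u .
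\]
Hence $3p\in P$. For a tight walk both inequalities are equalities, so $\ell=3$
and $\tilde g(x)\in A$. Finally, a tight walk can be started at any of its
vertices.
\end{proof}

Number the vertices of $A$ consecutively by the integers, so that $w$ acts by
adding $\ell$. By Lemma~\ref{lem.adm}, the restriction of $\tilde g$ to
$\wt R_p$ becomes an integer-valued function $\eta$. (It is the empty function
when $R_p$ is empty.)

\begin{definition}
The \emph{type} of $g$ is the pair $(p,\eta)$, where $\eta$ is taken modulo
additive constants and $(p,\eta)$ is identified with $(-p,-\eta)$. The type of a
4-colouring of $T$ is the type of its restriction to $Q$.
\end{definition}

A different lift of $g$ conjugates $w$ and moves $A$ by a deck transformation,
so the type is well defined. For the colouring $f_h$ with $h$ of slope $3p$, the
tree is $\Z$, the lift is $h$, and $w$ is translation by 3. Its type is
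therefore $(p,h|_{\wt R_p})$.

\begin{lemma}\label{lem.comp}
If $g\colon Q\to X$ is a folding and $c\colon X\to X'$ is a homomorphism, then
$c\circ g$ is a folding of the same type as $g$.
\end{lemma}

\begin{proof}
Clearly $c\circ g$ is a folding. Lift $c$ to
$\tilde c\colon\wt X\to\wt X'$. Then $\tilde c\circ w=w'\circ\tilde c$ for some
deck transformation $w'$. So $\tilde c\circ\tilde g$ satisfies \eqref{eq.equiv}
with $w'$ and the same primitive vector $p$.

Suppose that $R_p$ is nonempty. Then $w$ and $w'$ both have translation length
3. For $z\in A$, the three-edge path from $z$ to $wz$ is mapped to a three-edge
walk from $\tilde c(z)$ to $w'\tilde c(z)$. By \eqref{eq.axis}, this walk runs
forwards along the axis of $w'$. Thus $\tilde c$ maps one axis onto the other
and shifts the numbering by a constant, so $\eta$ changes only by a constant.
\end{proof}

\begin{proposition}[Invariance of the type]\label{prop.inv}
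Kempe-equivalent 3-colourings of $Q$ have the same type, and so do
Kempe-equivalent 4-colourings of $T$.
\end{proposition}

\begin{proof}
Let $f'$ arise from $f$ by one move. We claim that every face $xyzt$ has a
diagonal on which both $f$ and $f'$ are constant. We may assume that
$f(x)=f(z)=a$ and $f'(x)\ne f'(z)$. The move then exchanges $a$ with some colour
$b$ on a component that contains exactly one of $x,z$. So no common neighbour of
$x$ and $z$ has colour $a$ or $b$.

If $q=3$, both $y$ and $t$ have the third colour. If $q=4$, then $y$, $t$ and
the centre all use the two remaining colours, and the centre is adjacent to both
$y$ and $t$. In either case $f(y)=f(t)$, and the move changes neither vertex.
This proves the claim.

It follows that $x\mapsto(f(x),f'(x))$ is a folding of $Q$ into
$K_q\times K_q$. The two projections to $K_q$ are homomorphisms. By
Lemma~\ref{lem.comp}, both $f$ and $f'$ have the type of this folding.
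\end{proof}

\subsection{Completeness of the invariant}\label{sec.complete}

We first show that every colouring can be unwound to one of the form $f_h$ or
$f_h^+$. The idea is to make the Kempe moves on a graph that has only one cycle.

\begin{lemma}\label{lem.unwind}
Every 3-colouring of $Q$ is equivalent to some $f_h$, and every 4-colouring of
$T$ is equivalent to some $f_h^+$, where $h$ is a height function of slope $3p$
and $p$ is admissible.
\end{lemma}

\begin{proof}
Let $f$ be the colouring, and apply the construction of Section~\ref{sec.inv} to
the folding $g=f|_Q$ into $X=K_q$. The quotient $\wt X/\langle w\rangle$ covers
$K_q$, and consists of a cycle of length $\ell$ with trees attached. By
\eqref{eq.equiv}, $\tilde g$ descends to a homomorphism $\bar g$ from $Q$ to
this quotient. Its image $Y$ is a finite 2-degenerate graph. The covering map
gives a $q$-colouring $c$ of $Y$ with $g=c\circ\bar g$. A closed walk of length
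4 in a tree visits at most three vertices, so $\bar g$ takes at most three
values on the corners of any face.

Since $\ell$ is odd and at least 3, we can define an integer function $H$ on $A$
by taking $(\ell+3)/2$ unit steps up and then $(\ell-3)/2$ unit steps down in
each period. Extend it to $\wt X$ by $H(z)=H(z_0)+d(z,z_0)$, where $z_0$ is the
vertex of $A$ nearest to $z$. Then $H$ changes by $\pm1$ along each edge, and
$H(wz)=H(z)+3$. Consequently $h=H\circ\tilde g$ is a height function of slope
$3p$. Moreover, $H\bmod3$ descends to a 3-colouring $c'$ of $Y$ with
$f_h=c'\circ\bar g$.

If $q=3$, then $c\sim c'$ by Lemma~\ref{lem.LVM}, and $f\sim f_h$ by
Lemma~\ref{lem.pull}.

If $q=4$, form $Y^+$ from $Y$ by adding one vertex for each face of $Q$, joined
to the images of the corners of that face. The new vertices have degree at most
3, so $Y^+$ is 3-degenerate, and $\bar g$ extends to a homomorphism $T\to Y^+$.
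Extend $c$ to $Y^+$ using the colours that $f$ gives to the centres, and extend
$c'$ using the fourth colour. These two 4-colourings of $Y^+$ are equivalent by
Lemma~\ref{lem.LVM}. They pull back to $f$ and $f_h^+$, so $f\sim f_h^+$.
\end{proof}

The last ingredient is the standard lowering argument for height functions;
compare the treatment of single-vertex recolouring by Cereceda, van den Heuvel
and Johnson \cite{CHJ}. A height function of slope $3p$ orients each edge of $Q$
towards its higher end. The height gained around a closed walk $\gamma$ is
$3p\cdot[\gamma]$. Therefore \emph{the directed closed walks of positive length
are exactly the tight walks}.

\begin{lemma}\label{lem.lower}
Let $h,h'$ be height functions of slope $3p$, with $p$ admissible. If $R_p$ is
empty, or if $h'-h$ is constant on $\wt R_p$, then $f_h\sim f_{h'}$ as
3-colourings of $Q$.
\end{lemma}

\begin{proof}
The difference $D=h'-h$ is periodic, so it is a function on $Q$, and its parity
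is constant. Adding a constant to $h'$ only permutes the colours. We may
therefore assume that $D$ is even and vanishes on $R_p$. We use induction on
$\sum_x|D(x)|$.

If $D\ne0$, we may assume by symmetry that its maximum is positive. The set $M$
on which the maximum is attained is disjoint from $R_p$. Orient $Q$ by $h'$.
Along a directed edge $D$ cannot decrease, so no directed edge leaves $M$. There
is no directed cycle in $M$, since it would be tight. Hence some $x\in M$ has no
outgoing edge. Lowering $h'$ by 2 at all lifts of $x$ gives another height
function of slope $3p$. This recolours the single vertex $x$, preserves the
assumptions on $D$, and decreases $\sum|D|$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm.main}]
By Lemma~\ref{lem.unwind}, each Kempe class contains a colouring $f_h$
(respectively $f_h^+$). By Proposition~\ref{prop.inv}, colourings of different
types lie in different classes.

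Suppose that $f_h$ and $f_{h'}$ have the same type. Replacing $h'$ by $-h'$ only
exchanges two colours, so we may assume that $h$ and $h'$ satisfy the hypothesis
of Lemma~\ref{lem.lower}. Thus $f_h\sim f_{h'}$. A Kempe move on a 3-colouring
$f$ of $Q$ is also a Kempe move on $f^+$. Hence $f\mapsto f^+$ is well defined
on classes, and $f_h^+\sim f_{h'}^+$.

Both sets of classes are therefore in bijection with the set of types
$(p,h|_{\wt R_p})$, compatibly with $f\mapsto f^+$. By Lemma~\ref{lem.exist} and
Definition~\ref{def.adm}, each pair $\pm p$ of admissible vectors contributes
exactly $N(p)\ge1$ types. This gives \eqref{eq.main}.
\end{proof}

\begin{corollary}[Criterion for ergodicity]\label{cor.crit}
For a non-bipartite quadrangulation $Q$ of the torus, the common value
$\kappa(Q,3)=\kappa(T(Q),4)$ equals 1 if and only if there is exactly one
admissible pair $\pm p$, and $R_p$ is empty or connected.
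\end{corollary}

\begin{proof}
We must show that $N(p)=1$ exactly when $R_p$ is empty or connected. All height
functions of slope $3p$ rise at every step of a tight walk. So the difference of
two of them is constant on each component of $R_p$, which proves one direction.

Conversely, let $x,y$ lie in different components of $R_p$, and orient $Q$ by a
height function $h$ of slope $3p$. No directed closed walk contains both
vertices, so we may assume that $y$ is not in the set $U$ of vertices reachable
from $x$. Every edge between $U$ and its complement points into $U$. Lowering
$h$ by 2 on the lifts of $U$ thus gives a height function of slope $3p$. It
differs from $h$ by $-2$ at $x$ and by 0 at $y$, so $N(p)\ge2$.
\end{proof}

\noindent
{\bf Remark.} Foldings also give a short proof of the bipartite result
$\kappa(T(Q),4)=1$, which \cite{SS} deduces from a theorem of Fisk. If $Q$ is
bipartite, a 4-colouring $f$ of $T(Q)$ and the bipartition together define a
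folding into the bipartite graph $Y=K_4\times K_2$. Form $Y^+$ as above.
Theorem~\ref{thm.bip} and Lemma~\ref{lem.LVM} give $\kappa(Y^+,4)=1$, so $f$ is
equivalent to the 3-colouring of $T(Q)$. This argument works on every closed
surface.

\section{Applications to lattices on the torus}\label{sec.appl}

We shall use the elementary fact that the primitive vectors in any one nonzero
residue class of $\Z^2$ modulo 2 have density $2/\pi^2$.

\subsection{Square and union-jack lattices}

For $a,b\ge3$, let $\Sq(a,b)$ be the $a\times b$ square lattice with periodic
boundary conditions, and let $\UJ(a,b)=T(\Sq(a,b))$ be the union-jack lattice.

\begin{corollary}\label{cor.square}
If $a$ and $b$ are not both even, then
\[
 \kappa(\Sq(a,b),3)\;=\;\kappa(\UJ(a,b),4)\;=\;\frac12\sum_{(r,s)}N(r,s).
\]
The sum is over coprime integers $r\equiv a$, $s\equiv b\pmod2$ with $3|r|\le a$
and $3|s|\le b$, and
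\[
 N(r,s)=\begin{cases}
 \binom{b}{(b+3s)/2}&\text{if }3|r|=a,\\[1mm]
 \binom{a}{(a+3r)/2}&\text{if }3|s|=b,\\[1mm]
 1&\text{otherwise.}\end{cases}
\]
Consequently, for any $a,b\ge3$, WSK is ergodic for $q=3$ on $\Sq(a,b)$, or for
$q=4$ on $\UJ(a,b)$, if and only if either both sides are even, or one side is 4
and the other is odd and at least 5.
\end{corollary}

\begin{proof}
The shortest closed walk of class $(i,j)$ has length $a|i|+b|j|$. Hence
$P=[-a,a]\times[-b,b]$ and $\eps\equiv(a,b)$. If $3|r|=a$, every row is tight in
one direction, so $R_p$ contains all the vertices. In lattice coordinates, the
height functions of slope $(3r,3s)$ are then
$h(x,y)=\operatorname{sgn}(r)\,x+h_0(y)$, where the $b$ increments of $h_0$ in
one period are $\pm1$ and have sum $3s$. This gives the first binomial
coefficient. The second follows by symmetry, and both equal 1 at a corner of
$P$.

If $a,b$ are odd, then $(1,1)$ and $(1,-1)$ are admissible. If $a$ is odd and
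$b\ge6$ is even, then $(1,0)$ and $(1,2)$ are admissible. If $a$ is odd and
$b=4$, only $\pm(1,0)$ is admissible, with $N=6$ for $a=3$ and $N=1$ for
$a\ge5$. If both sides are even, the square lattice is bipartite.
\end{proof}

\noindent
{\bf Remarks.}
1. For $a=b=3$ the formula gives two classes, in agreement with \cite{LS,SS}.

2. Let $a=b=L$ be odd. If $3\nmid L$, all weights equal 1, and the number of
classes is asymptotic to $4L^2/(9\pi^2)$. If $3\mid L$, the pair $\pm(L/3,1)$
alone contributes $\binom{L}{(L+3)/2}$ classes, which is exponential in $L$.

3. When $a$ and $b$ are odd, the failure of ergodicity is not confined to rare
configurations. A reflection of the lattice sends a class with direction
$\pm(r,s)$ to a class of the same size with direction $\pm(r,-s)$. These
directions differ because $r$ and $s$ are odd. So no class contains more than
half of the ground states.

\subsection{Lattices of large edge-width}

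The same behaviour occurs on every sufficiently wide non-bipartite
quadrangulation, periodic or not. To see this, define a norm on $\R^2$ by
$\|u\|=\max_{\xi\in P}\xi\cdot u$. The next lemma is a variant of a fact from
\cite{Schrijver}; we include a proof.

\begin{lemma}\label{lem.norm}
If $Q$ has edge-width $k$, then $\|u\|\ge k$ for all $u\in\Z^2\setminus\{0\}$.
\end{lemma}

\begin{proof}
Let $\xi\in P$ attain $\|u\|$. By linear programming duality, $u$ is a positive
combination of one or two linearly independent classes $[C_i]$ of oriented
cycles with $\xi\cdot[C_i]=|C_i|$. The class of a non-contractible simple closed
curve is primitive. So if there is only one cycle, its coefficient is a positive
integer, and $\|u\|\ge|C_1|\ge k$.

Otherwise, lift $C_1,C_2$ to oriented bi-infinite paths $L_1,L_2$. Each stays
within bounded distance of a line and divides the plane into two sides. Call the
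side on which the other path ends its \emph{far} side. Distinct lifts of a cycle
are disjoint, and both coefficients of $u$ are positive. Hence $L_i+u$ lies
strictly on the far side of $L_i$ for $i=1,2$.

Let $x$ be the first vertex of $L_1$ that lies on $L_2$. The vertex $x+u$ is on
the far side of $L_1$. Going backwards from it along $L_2+u$, we therefore meet
$L_1$ at some vertex $y$. Since $y$ is on the far side of $L_2$, it comes after
$x$ on $L_1$. We obtain a walk from $x$ through $y$ to $x+u$ that runs forwards
along $L_1$ and then forwards along $L_2+u$.

The function of slope $\xi$ given by Lemma~\ref{lem.exist} increases by exactly
1 at each forward step of any lift of $C_1$ or $C_2$. Our walk thus has length
$\xi\cdot u=\|u\|$. It projects to a non-contractible closed walk, so its length
is at least $k$.
\end{proof}

\begin{corollary}\label{cor.width}
Let $Q$ be a quadrangulation of the torus of edge-width $k\ge24$. Then WSK is
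ergodic for $q=3$ on $Q$, or for $q=4$ on $T(Q)$, if and only if $Q$ is
bipartite. Uniformly over non-bipartite $Q$, as $k\to\infty$,
\[
 \kappa(Q,3)\;=\;\kappa(T(Q),4)\;\ge\;(1-o(1))\,\frac{k^2}{27\pi^2}.
\]
\end{corollary}

\begin{proof}
Only the non-bipartite case needs proof. Let $\alpha$ be a shortest nonzero
vector of $\Z^2$ in the norm $\|\cdot\|$, and let $\beta$ be a shortest vector
completing it to a basis of $\Z^2$. Then $\|\beta\|\ge\|\alpha\|\ge k$. Rounding
a real number $t$ to the nearest integer gives
$\|\beta+t\alpha\|\ge\|\beta\|-\frac12\|\alpha\|\ge\frac12\|\beta\|$. So for
$v=x\alpha+y\beta$ we have
\[
 |y|\,\|\beta\|\le2\|v\|,\qquad
 |x|\,\|\alpha\|\le\|v\|+|y|\,\|\beta\|\le3\|v\| .
\]
For $p\in\Z^2$, put $(r,s)=(p\cdot\alpha,\,p\cdot\beta)$; this is an
automorphism of $\Z^2$. Every closed walk satisfies $\|[\gamma]\|\le|\gamma|$,
and hence
\[
 3p\cdot[\gamma]\;\le\;\frac{9|r|+6|s|}{k}\,|\gamma| .
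\]
Thus $p$ is admissible whenever $(r,s)$ is primitive, belongs to the nonzero
residue class modulo 2 determined by $\eps$, and satisfies $9|r|+6|s|\le k$.

For $k\ge24$ this gives two non-parallel admissible vectors. According to the
residue class, we take $(1,1),(1,-1)$, or $(1,0),(1,2)$, or $(0,1),(2,1)$. So
\eqref{eq.main} is at least 2. The region $9|r|+6|s|\le k$ has area $k^2/27$,
which gives the asymptotic bound.
\end{proof}

\section{Summary}\label{sec.summary}

We have found the number of ergodic components of the zero-temperature WSK
algorithm on every quadrangulation $Q$ of the torus and on the associated
triangulation $T(Q)$. With $K(Q)=\frac12\sum_pN(p)$ as in \eqref{eq.main}, the
answer is as follows. The two bipartite rows were known \cite{BH,FS,Mohar,SS}.
So were the ergodic entries of the other two rows when $Q$ has girth at least 4
\cite{SS}.

\begin{center}
\begin{tabular}{l|ccc}
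 & $q=3$ & $q=4$ & $q\ge5$\\ \hline
$Q$ bipartite & 1 & 1 & 1\\
$Q$ non-bipartite & $K(Q)$ & 1 \ (0 if $K_5\subseteq Q$) & 1\\
$T(Q)$, $Q$ bipartite & 1 & 1 & 1\\
$T(Q)$, $Q$ non-bipartite & 0 & $K(Q)$ & 1
\end{tabular}
\end{center}

For general toroidal graphs, we have shown that the sufficient condition $q\ge6$
cannot be weakened to $q\ge5$, even for 4-colourable triangulations. Our
examples all have chromatic number at least 4, and we have not been able to
decide the following.

\begin{question}
Is WSK ergodic for $q=5$ on every 3-colourable toroidal graph?
\end{question}

\begin{thebibliography}{99}

\bibitem{Bang} C.~Bang, Z.~Dvo\v{r}\'ak, E.~Heath and B.~Lidick\'y, Embedded
graph 3-coloring and flows, arXiv:2303.05583.

\bibitem{Bonamy} M.~Bonamy, N.~Bousquet, C.~Feghali and M.~Johnson, On a
conjecture of Mohar concerning Kempe equivalence of regular graphs, J. Combin.
Theory B {\bf 135} (2019) 179--199.

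\bibitem{BH} J.K.~Burton Jr.\ and C.L.~Henley, A constrained Potts
antiferromagnet model with an interface representation, J. Phys. A {\bf 30}
(1997) 8385--8413.

\bibitem{CA} O.~C\'epas and P.M.~Akhmetiev, Invariants of winding-numbers and
steric obstruction in dynamics of flux lines, SciPost Phys. {\bf 7} (2019) 032.

\bibitem{CHJ} L.~Cereceda, J.~van den Heuvel and M.~Johnson, Finding paths
between 3-colorings, J. Graph Theory {\bf 67} (2011) 69--82.

\bibitem{CM} D.W.~Cranston and R.~Mahmoud, In most 6-regular toroidal graphs all
5-colorings are Kempe equivalent, European J. Combin. {\bf 104} (2022),
arXiv:2102.07948.

\bibitem{FJP} C.~Feghali, M.~Johnson and D.~Paulusma, Kempe equivalence of
colourings of cubic graphs, European J. Combin. {\bf 59} (2017) 1--10.

\bibitem{FS} S.J.~Ferreira and A.D.~Sokal, Antiferromagnetic Potts models on the
square lattice: a high-precision Monte Carlo study, J. Stat. Phys. {\bf 96}
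(1999) 461--530.

\bibitem{LVM} M.~Las Vergnas and H.~Meyniel, Kempe classes and the Hadwiger
conjecture, J. Combin. Theory B {\bf 31} (1981) 95--104.

\bibitem{LS} M.~Lubin and A.D.~Sokal, Comment on ``Antiferromagnetic Potts
models'', Phys. Rev. Lett. {\bf 71} (1993) 1778.

\bibitem{Meyniel} H.~Meyniel, Les 5-colorations d'un graphe planaire forment une
classe de commutation unique, J. Combin. Theory B {\bf 24} (1978) 251--257.

\bibitem{Mohar} B.~Mohar, Kempe equivalence of colorings, in \emph{Graph Theory
in Paris} (Birkh\"auser, Basel, 2007), pp.~287--297.

\bibitem{MS} B.~Mohar and J.~Salas, A new Kempe invariant and the
(non)-ergodicity of the Wang--Swendsen--Koteck\'y algorithm, J. Phys. A {\bf 42}
(2009) 225204, arXiv:0901.1010.

\bibitem{SS} J.~Salas and A.D.~Sokal, Ergodicity of the
Wang--Swendsen--Koteck\'y algorithm on several classes of lattices on the torus,
J. Phys. A {\bf 55} (2022), arXiv:2206.13126.

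\bibitem{Schrijver} A.~Schrijver, Graphs on the torus and geometry of numbers,
J. Combin. Theory B {\bf 58} (1993) 147--158.

\bibitem{Serre} J.-P.~Serre, \emph{Trees} (Springer, Berlin, 1980).

\bibitem{WSK} J.-S.~Wang, R.H.~Swendsen and R.~Koteck\'y, Antiferromagnetic
Potts models, Phys. Rev. Lett. {\bf 63} (1989) 109--112.

\bibitem{Wrochna} M.~Wrochna, Homomorphism reconfiguration via homotopy, SIAM J.
Discrete Math. {\bf 34} (2020) 328--350, arXiv:1408.2812.

\end{thebibliography}
\end{document}
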